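\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\fc}{{\mathfrak{c}}}
\newcommand{\ot}{\otimes}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\qand}{\quad\text{and}\quad}

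\begin{document}
\title[And\^o's theorem and the C*-envelope]{And\^o's Theorem and the C*-envelope\\ for Rank 2 Product Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the C*-envelope of Solel's universal tensor algebra $\T_+(X)$ for every regular product system $X=(E,F)$ of C*-correspondences over $\bZ_+^2$, by constructing a completely norming family of maximal representations. It follows that every contractive representation of $X$ dilates to a Cuntz--Pimsner representation if and only if the amalgamated free product $\K(E)*_\C\K(F)$ embeds canonically in $\K(E\ot F)$. For a finite 2-graph without sources, with any unitary commutation relations, we show that the Shilov ideal is generated by defect projections at vertices, and we identify these vertices when the graph is strongly connected. In particular, the C*-envelope of the universal algebra of two $u$-commuting row contractions of lengths $m,n\ge2$ is the full Toeplitz algebra, and it is not exact.
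\end{abstract}

\maketitle

\section{Introduction}

And\^o's theorem \cite{Ando} has two halves. Two commuting contractions dilate to commuting isometries, and these extend to commuting unitaries. Solel \cite{Sol} proved the first half for every product system $X$ of C*-correspondences over $\bZ_+^2$. He also introduced the tensor algebra $\T_+(X)$, which is universal for the completely contractive representations of $X$.

Davidson, Power and Yang \cite{DPY} examined the second half for the product systems $X_u$, whose representations are pairs of row contractions of lengths $m$ and $n$ with commutation relations given by a unitary matrix $u$. They proved that the algebra $\A_u$ of the left regular representation has C*-envelope $\O_{X_u}$. They also found row contractive pairs, for the flip relations among others, with no dilation to a representation of $\O_{X_u}$. So $\T_+(X_u)$ and $\A_u$ can differ, and two questions remain. For which product systems does the whole of And\^o's theorem hold? When it fails, what is the C*-envelope of $\T_+(X)$?

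The algebra of the left regular representation is now well understood. Its C*-envelope was found by Katsoulis and Kribs \cite{KK} for higher rank graphs, by Dor-On and Katsoulis \cite{DoK} for compactly aligned product systems over abelian lattice ordered semigroups, and by Sehnem \cite{Seh} for all product systems over submonoids of groups. These theorems do not apply to $\T_+(X)$, whose isometric representations need not be Nica covariant. In the computations of $\cenv(\T_+(X))$ that are known to us, one of the two generators is given by an automorphism, and the answer is the Cuntz--Pimsner algebra. See Ling and Muhly \cite{LM}, the case $n=1$ in \cite{DPY}, Davidson and Katsoulis \cite{DK1,DK2}, and Davidson, Fuller and Kakariadis \cite{DFK}.

In this paper we answer both questions for all regular product systems $X=(E,F)$ over $\bZ_+^2$, with an arbitrary coefficient algebra $\C$. We single out a class of graded isometric representations, called \textit{tight}, by a condition that is checked one degree at a time. Theorem~\ref{T:env} shows that they are maximal and completely norm $\T_+(X)$, so they generate the C*-envelope. From this we deduce in Theorem~\ref{T:Ando} that And\^o's theorem holds for $X$ exactly when the canonical map
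\[ \iota:\K(E)*_\C\K(F)\longrightarrow\K(E\ot F) \]
on the full amalgamated free product is injective.

For finite 2-graphs we go further and find the C*-envelope by generators and relations. Theorem~\ref{T:graph} shows that the only relations it imposes on an isometric representation are Cuntz--Krieger relations, each for a single colour at a single vertex. Theorem~\ref{T:sc} reads off these relations from the coloured graph when that graph is strongly connected. For a single vertex there is a dichotomy, independent of $u$. If $m=1$ or $n=1$, the C*-envelope is $\O_{X_u}$. Otherwise no relation at all is imposed, and the C*-envelope is the universal C*-algebra of two $u$-commuting row isometries.

We borrow several devices. Lemma~\ref{L:tail} is the tail construction of \cite{DPY}. Lemma~\ref{L:cap} uses the matching of complements from And\^o's proof, and Lemma~\ref{L:fill} uses an Eilenberg swindle of the kind familiar from Blackadar's work on amalgamated free products \cite{Bla}. The model in Section~\ref{S:graph} is that of Berger, Coburn and Lebow \cite{BCL}, which was extended to product systems by Saini, Trivedi and Veerabathiran \cite{STV}.

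\section{Product systems, representations and dilations}

Fix a C*-algebra $\C$. A product system $X$ over $\bZ_+^2$ amounts to two C*-correspondences $E$ and $F$ over $\C$ and a unitary isomorphism $u:E\ot F\to F\ot E$ \cite[Section 4]{Sol}. All tensor products are balanced over $\C$. Repeated use of $u$ identifies any two products of $k$ copies of $E$ and $l$ copies of $F$, and this is the fibre $X_{k,l}$. We make these identifications without comment, so $u$ will not appear in formulae. Throughout, $X$ is \textit{regular}: the left actions on $E$ and $F$ are nondegenerate, injective and by compact operators. The same is then true of every fibre.

A \textit{module} is a Hilbert space with a nondegenerate $*$-representation of $\C$. Maps between modules are bounded and $\C$-linear. We use three standard facts, the first two from Morita theory \cite{RW}. They hold for any correspondence in place of $E$.
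\begin{enumerate}
\item[(a)] Every nondegenerate representation of $\K(E)$ has the form $E\ot N$ for a module $N$.
\item[(b)] Let $N^\circ$ be the largest submodule of $N$ with $E\ot N^\circ=0$. A $\K(E)$-linear isometry $E\ot N\to E\ot N'$ equals $1\ot y$, where $y:N\to N'$ is zero on $N^\circ$ and isometric on $N\ominus N^\circ$.
\item[(c)] A nondegenerate representation of a C*-subalgebra is contained in the restriction of a nondegenerate representation of the larger algebra.
\end{enumerate}

\begin{defn}
A \textit{representation} $\sigma$ of $X$ on a module $H$ is a pair of contractive module maps $S:E\ot H\to H$ and $T:F\ot H\to H$ with
\[ S(1\ot T)=T(1\ot S) \quad\text{on } E\ot F\ot H. \]
It is \textit{isometric} if $S$ and $T$ are isometries, and a \textit{$*$-representation} if they are unitary. The \textit{defects} of an isometric representation are
\[ M=H\ominus\ran S \qand N=H\ominus\ran T. \]
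\end{defn}

These are the nondegenerate completely contractive representations of \cite{Sol}, and $\T_+(X)$ is their universal operator algebra. A \textit{polynomial} is a finite sum of elements of the fibres. The Toeplitz algebra $\T(X)$ and the Cuntz--Pimsner algebra $\O_X$ of Fowler \cite{Fow} are the universal C*-algebras for isometric representations and for $*$-representations, respectively. The system $X_u$ is the case $\C=\bC$, $E=\bC^m$ and $F=\bC^n$.

A representation $\pi$ is a \textit{dilation} of $\sigma$ if $\sigma$ is its compression to a semi-invariant subspace $H$, and an \textit{extension} if $H$ is invariant. We call $\sigma$ \textit{maximal} if $H$ reduces every dilation. Solel's theorem \cite[Theorem 4.4]{Sol} states that every representation has an isometric dilation. Thus $\T_+(X)$ sits completely isometrically in $\T(X)$, and $\cenv(\T_+(X))$ is a quotient of $\T(X)$. The kernel is the \textit{Shilov ideal}.

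Dritschel and McCullough \cite{DMc} proved that every representation has a maximal dilation, and that maximal representations extend to $*$-homomorphisms of the C*-envelope. See \cite[Section 2]{DoS} for the non-unital case. Hence the C*-envelope is generated by the direct sum of any family of maximal representations that completely norms $\T_+(X)$.

Let $\pi=(S_\pi,T_\pi)$ be an isometric extension of an isometric representation $\sigma$, acting on $H\oplus L$. Write
\[ S_\pi=\begin{bmatrix}S&x\\0&S'\end{bmatrix} \qand T_\pi=\begin{bmatrix}T&y\\0&T'\end{bmatrix}. \]
Since these are isometries, $x$ maps $E\ot L$ into $M$ and $y$ maps $F\ot L$ into $N$. The commutation relation gives
\begin{equation}\label{E:ext}
S(1\ot y)+x(1\ot T')=T(1\ot x)+y(1\ot S').
\end{equation}

\begin{lem}\label{L:max}
An isometric representation $\sigma$ is maximal if $x=0$ and $y=0$ for each of its isometric extensions. In particular, $*$-representations are maximal.
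\end{lem}

\begin{proof}
Let $\rho$ dilate $\sigma$, and let $\pi$ be an isometric dilation of $\rho$. The compressions of $S_\pi$ and $T_\pi$ to $H$ are isometric, so $H$ is invariant for $\pi$. By hypothesis $H$ reduces $\pi$, and therefore it reduces $\rho$.
\end{proof}

\begin{lem}\label{L:tail}
Every module is a submodule of the space of a $*$-representation.
\end{lem}

\begin{proof}
Let $L_0$ be the module. Since $\C$ embeds in $\K(X_{1,1})$, facts (a) and (c) give modules $L_r$ with $L_r\subset X_{1,1}\ot L_{r+1}$. The creation operators define an isometric representation on $\bigoplus_{k,l}X_{k,l}\ot L_r$. The inclusions $X_{k,l}\ot L_r\subset X_{k+1,l+1}\ot L_{r+1}$ make each of these representations an extension of the previous one. Each stage lies in the ranges of both $S$ and $T$ at the next stage. So the inductive limit is a $*$-representation.
\end{proof}

\section{Corners}

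The obstruction to And\^o's theorem is already visible in two edges of a square.

\begin{defn}
A \textit{corner} is a triple $\fc=(M,N,U)$ consisting of two modules and a unitary module map $U:E\ot N\to F\ot M$. A \textit{morphism} from $\fc$ to $(M',N',U')$ is a pair of maps $x:M\to M'$ and $y:N\to N'$ with $U'(1\ot y)=(1\ot x)U$. Each module $L$ gives a corner
\[ \fc(L)=(E\ot L,\ F\ot L,\ 1). \]
A corner is \textit{fillable} if it is unitarily isomorphic to a direct summand of some $\fc(L)$.
\end{defn}

Since $U$ and $U'$ are unitary, the adjoint of a morphism is a morphism. So is the pair of partial isometries from the polar decompositions of $x$ and $y$. In particular, the range of an isometric morphism is a direct summand. Direct sums and summands of fillable corners are fillable.

A corner $\fc$ gives a representation $\pi_\fc$ of $\K(E)*_\C\K(F)$ on $E\ot N$, in which $\K(F)$ acts through $U$. By (a), every nondegenerate representation of the free product arises in this way. The maps $k\mapsto k\ot1$ on $\K(E)$ and on $\K(F)$ agree on $\C$, and they define the homomorphism $\iota$ of the introduction.

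\begin{lem}\label{L:corner}
For a corner $\fc$ the following are equivalent:
\begin{enumerate}
\item $\fc$ is fillable.
\item There is a morphism from some $\fc(L)$ to $\fc$ whose two components have dense range.
\item $\fc\oplus\fc(K)\simeq\fc(K)$ for the space $K$ of some $*$-representation.
\item $\pi_\fc$ vanishes on $\ker\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). Polar decomposition shows that (2) implies (1). If (1) holds, Lemma~\ref{L:tail} gives a $*$-representation on a module $K_1$ such that $\fc$ is a summand of $\fc(K_1)$. Then (3) holds for the infinite multiple $K=K_1^{(\infty)}$. Also $\pi_{\fc(L)}$ factors through $\iota$, so (1) implies (4).

Assume (4). By (a) and (c), there are a module $L$ and an isometry $J:E\ot N\to E\ot F\ot L$ which intertwines $\pi_\fc$ with $\pi_{\fc(L)}$. By (b), $J=1\ot y$ and $JU^*=1\ot x$. Thus $(x,y)$ is a morphism from $\fc$ to $\fc(L)$. It is isometric on the complements of submodules $M^\circ$ and $N^\circ$, on which it vanishes, and $F\ot M^\circ=0=E\ot N^\circ$.

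Choose a $*$-representation whose space $K\simeq E\ot K\simeq F\ot K$ contains $M^\circ$ and $N^\circ$. The projections onto these submodules give maps $x':M\to E\ot K$ and $y':N\to F\ot K$ with $1\ot x'=0$ and $1\ot y'=0$. So $(x',y')$ is a morphism. Together with $(x,y)$ it gives an isometric morphism from $\fc$ to $\fc(L\oplus K)$.
\end{proof}

Now let $\sigma$ be an isometric representation with defects $M$ and $N$. Computing the orthogonal complement of the range of $S(1\ot T)=T(1\ot S)$ in two ways gives
\begin{equation}\label{E:W}
M\oplus S(E\ot N)=N\oplus T(F\ot M).
\end{equation}

\begin{defn}
A \textit{corner of $\sigma$} is a pair of submodules $M'\subset M$ and $N'\subset N$ with $S(E\ot N')=T(F\ot M')$, equipped with $U=T^*S$. We call $\sigma$ \textit{rigid} if it has no nonzero fillable corner.
\end{defn}

\begin{lem}\label{L:rigid}
An isometric representation is rigid if and only if, for every module $L$, the only maps $x:E\ot L\to M$ and $y:F\ot L\to N$ with
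\begin{equation}\label{E:one}
S(1\ot y)=T(1\ot x)
\end{equation}
are $x=0$ and $y=0$.
\end{lem}

\begin{proof}
If \eqref{E:one} holds, the closed ranges of $x$ and $y$ form a corner of $\sigma$, and $(x,y)$ is a morphism from $\fc(L)$ into it. Conversely, a morphism from $\fc(L)$ into a corner of $\sigma$ satisfies \eqref{E:one}. Now apply Lemma~\ref{L:corner}(2).
\end{proof}

\section{Tight representations and the C*-envelope}

A representation is \textit{graded} if $H=\bigoplus_{j\in\bZ}H_j$ as a module, and $S$ and $T$ map $E\ot H_j$ and $F\ot H_j$ into $H_{j+1}$. In the isometric case the defects split as $M=\bigoplus M_j$ and $N=\bigoplus N_j$, and \eqref{E:W} becomes
\begin{equation}\label{E:Wj}
M_{j+1}\oplus S(E\ot N_j)=N_{j+1}\oplus T(F\ot M_j).
\end{equation}
A corner has \textit{degree $j$} if $M'\subset M_j$ and $N'\subset N_j$. The homogeneous components of a solution of \eqref{E:one} are again solutions. So a graded isometric representation is rigid as soon as it has no nonzero fillable corner in any single degree.

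\begin{defn}
A graded isometric representation is \textit{tight} if it is rigid and $M_j=N_j=0$ for all sufficiently large $j$.
\end{defn}

\begin{thm}\label{T:env}
Let $X$ be a regular product system over $\bZ_+^2$. Every tight representation is maximal, and for every matrix $p$ of polynomials,
\[ \|p\|_{\T_+(X)}=\sup\{\|\tau(p)\|:\tau\text{ is tight}\}. \]
Hence $\cenv(\T_+(X))$ is the C*-algebra generated by the tight representations, and the Shilov ideal is the intersection of their kernels in $\T(X)$.
\end{thm}

The proof rests on two constructions. The first removes all defects above a given degree. The second removes one fillable corner without disturbing the defects above it.

\begin{lem}\label{L:cap}
Let $\sigma$ be a graded isometric representation on $H$, and let $r\in\bZ$. There is a graded isometric representation on a space $H'$ with no defects in degrees greater than $r$, such that $H'_j=H_j$ for $j<r$, $H'_r\supset H_r$, and the two representations agree on $H_j$ for $j<r$.
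\end{lem}

\begin{proof}
By Lemma~\ref{L:tail}, choose a $*$-representation whose space contains $E\ot N_r$ and $F\ot M_r$. Let $K$ be its infinite multiple. Since $E\ot K\simeq K\simeq F\ot K$, we have
\[ E\ot(N_r\oplus K)\simeq K\simeq F\ot(M_r\oplus K). \]
Put $H'_r=H_r\oplus K$. The two outer modules above are the orthogonal complements of the ranges of the isometries
\[ 1\ot T:E\ot F\ot H_{r-1}\to E\ot H'_r \qand 1\ot S:F\ot E\ot H_{r-1}\to F\ot H'_r. \]
So there is a unitary module map $Z:E\ot H'_r\to F\ot H'_r$ with $Z(1\ot T)=1\ot S$.

For $j\ge r$, put $H'_{j+1}=F\ot H'_j$ and let $T$ be the identity map onto this space. Let $S=Z$ on $E\ot H'_r$. For $j>r$, define $S$ inductively on $E\ot H'_j$ by $S=(1\ot S)(1\ot T)^*$. All these maps are unitary, and the commutation relation holds by construction.
\end{proof}

\begin{lem}\label{L:fill}
Let $\fc=(M',N',U)$ be a fillable corner of degree $j$ of a graded isometric representation $\sigma$. Then $\sigma$ has a graded isometric extension with the same defects in degrees greater than $j$, and with defects $M_j\ominus M'$ and $N_j\ominus N'$ in degree $j$.
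\end{lem}

\begin{proof}
Take a $*$-representation $(S_K,T_K)$ on $K$ as in Lemma~\ref{L:corner}(3). The pair $(S_K,T_K)$ is itself an isomorphism of $\fc(K)$ onto the corner $(K,K,T_K^*S_K)$. Therefore $\fc(K)\simeq\fc\oplus(K,K,T_K^*S_K)$. This means that there are unitaries $x:E\ot K\to M'\oplus K$ and $y:F\ot K\to N'\oplus K$ with
\begin{equation}\label{E:fill}
(S\oplus S_K)(1\ot y)=(T\oplus T_K)(1\ot x).
\end{equation}

Add a copy of $K$ to $H_i$ for each $i\ge j-1$. For $i\ge j$, extend $S$ and $T$ to the copy in degree $i$ by $S_K$ and $T_K$, mapping into the next copy. On the copy in degree $j-1$, extend them by $x$ and $y$. The extended maps are isometries, because $M'\perp\ran S$ and $N'\perp\ran T$. The commutation relation needs checking only on the copy in degree $j-1$, where it is \eqref{E:fill}. The defects are as stated, since $x$, $y$, $S_K$ and $T_K$ are surjective.
\end{proof}

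\begin{proof}[Proof of Theorem~\ref{T:env}]
Let $\tau$ be tight, and consider an isometric extension. Let $x_j$ and $y_j$ be the components in $M_j$ and $N_j$ of the maps $x$ and $y$ in \eqref{E:ext}. The component of that equation in degree $j+1$ is
\[ S(1\ot y_j)+x_{j+1}(1\ot T')=T(1\ot x_j)+y_{j+1}(1\ot S'). \]
If $x_{j+1}$ and $y_{j+1}$ vanish, then so do $x_j$ and $y_j$, by Lemma~\ref{L:rigid}. They vanish for large $j$, and hence for all $j$. By Lemma~\ref{L:max}, $\tau$ is maximal.

Now let $\sigma$ be an isometric representation. Tensoring $S$ and $T$ with the bilateral shift gives a graded isometric representation $\tilde\sigma$. It is the direct integral of the representations $(zS,zT)$ over $|z|=1$, so $\|\sigma(p)\|\le\|\tilde\sigma(p)\|$. If $\Pi_r$ is the projection onto the degrees at most $r$, then $\|\Pi_r\tilde\sigma(p)\Pi_r\|$ tends to $\|\tilde\sigma(p)\|$. Fix $r$, and let $\sigma_{r+1}$ be the representation obtained from $\tilde\sigma$ by Lemma~\ref{L:cap}. As monomials never lower the degree, $\Pi_r\tilde\sigma(p)\Pi_r$ is a compression of $\sigma_{r+1}(p)$. In view of Solel's theorem, it suffices to show that $\sigma_{r+1}$ has a tight extension.

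We define $\sigma_j$ for $j=r,r-1,\dots$ in turn. Choose a maximal family of pairwise orthogonal nonzero fillable corners of $\sigma_{j+1}$ of degree $j$. Their direct sum is a fillable corner. Apply Lemma~\ref{L:fill} to it, and call the resulting extension $\sigma_j$. By maximality of the family, $\sigma_j$ has no nonzero fillable corner of degree $j$. Later steps change neither the defects in degrees at least $j$ nor the action of $S$ and $T$ on them. So the inductive limit of the $\sigma_j$ is a graded isometric representation whose defects in degree $j$ are those of $\sigma_j$, for each $j\le r$, and which has no defects above degree $r$. It is therefore tight.
\end{proof}

We can now say exactly when And\^o's theorem holds.

\begin{thm}\label{T:Ando}
Let $X$ be a regular product system over $\bZ_+^2$. The following are equivalent:
\begin{enumerate}
\item Every representation of $X$ dilates to a $*$-representation.
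\item The canonical map from $\T_+(X)$ to $\O_X$ is completely isometric.
\item Every corner is fillable.
\item The map $\iota:\K(E)*_\C\K(F)\to\K(E\ot F)$ is injective.
\end{enumerate}
In this case $\cenv(\T_+(X))=\O_X$.
\end{thm}

\begin{proof}
Lemma~\ref{L:corner} shows that (3) and (4) are equivalent.

Assume (3), and let $\tau$ be tight. If $M_{j+1}=N_{j+1}=0$, then \eqref{E:Wj} says that $(M_j,N_j)$ is a corner of $\tau$. It is fillable, and hence zero. So every tight representation is a $*$-representation, and (2) follows from Theorem~\ref{T:env}.

Assume (2). The $*$-representations are maximal and completely norming, so $\cenv(\T_+(X))=\O_X$. Thus every maximal dilation is a $*$-representation, and (1) holds.

Assume (1), and let $\fc=(M,N,U)$ be a corner. On $M\oplus N\oplus(F\ot M)$, let $S$ map $E\ot N$ onto the third summand by $U$, and let $T$ map $F\ot M$ onto it by the identity. Let both be zero elsewhere. Then $S(1\ot T)=0=T(1\ot S)$, so this is a representation. Dilate it to a $*$-representation $(S_K,T_K)$ on $K$. As $S$ and $T$ are isometric on $E\ot N$ and $F\ot M$, they agree there with $S_K$ and $T_K$. So the inclusions of $M$ and $N$ in $K$ form an isometric morphism from $\fc$ to $(K,K,T_K^*S_K)\simeq\fc(K)$. This proves (3).
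\end{proof}

\begin{eg}\label{Eg:perm}
Suppose that the left action maps $\C$ onto $\K(F)$, as it does when $F$ comes from an automorphism. Then the free product is $\K(E)$, and $\iota$ is injective. This recovers And\^o's theorem and the regular cases of the automorphic results cited in the introduction.

For $X_u$, the map $\iota$ goes from $M_m(\bC)*_\bC M_n(\bC)$ to $M_{mn}(\bC)$. The free product is infinite dimensional when $m,n\ge2$. So, for every $u$, And\^o's theorem holds for $X_u$ if and only if $m=1$ or $n=1$.
\end{eg}

\section{Finite 2-graphs}\label{S:graph}

From now on $\C=\bC^V$ for a finite set $V$, with minimal projections $p_v$, and $E$ and $F$ are finite dimensional. Choose orthonormal bases for the spaces $p_vEp_w$ and $p_vFp_w$. Call their elements \textit{blue} and \textit{red} edges with source $w$ and range $v$. Regularity says that each vertex receives an edge of each colour. When $u$ permutes the paths of length two, $X$ is the product system of a finite 2-graph without sources, but we allow any $u$.

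A module $H$ is \textit{supported} on $R\subset V$ if $p_vH=0$ for $v\notin R$. Write $s_e$ and $t_f$ for the generators of $\T(X)$, and put
\[ q_v^E=p_v-\sum_{r(e)=v}s_es_e^* \qand q_v^F=p_v-\sum_{r(f)=v}t_ft_f^*. \]
In an isometric representation these are the projections onto $p_vM$ and $p_vN$. Let $P$ be the set of vertices $v$ for which $q_v^E$ is nonzero in some tight representation. Define $Q$ in the same way using $q_v^F$.

\begin{thm}\label{T:graph}
The Shilov ideal of $\T_+(X)$ in $\T(X)$ is generated by the projections $q_v^E$ for $v\notin P$ and $q_v^F$ for $v\notin Q$.
\end{thm}

These projections lie in the Shilov ideal by Theorem~\ref{T:env}. The content of the theorem is that every isometric representation with defects supported on $P$ and $Q$ factors through the C*-envelope. To prove this we need a model which allows us to deform isometric representations freely.

A \textit{gate} with \textit{inputs} $(M,N)$ and \textit{outputs} $(M',N')$ is a unitary module map
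\[ U:M'\oplus(E\ot N)\to N'\oplus(F\ot M). \]
A corner of the gate is a pair of submodules of the inputs with $U(E\ot N_0)=F\ot M_0$. The gate is \textit{rigid} if it has no nonzero fillable corner. By \eqref{E:W}, an isometric representation determines a gate whose inputs and outputs are both its defects, and this gate is rigid exactly when the representation is. In the graded case \eqref{E:Wj} splits it into gates with inputs $(M_j,N_j)$ and outputs $(M_{j+1},N_{j+1})$.

Conversely, let $U$ be a gate whose inputs and outputs are both $(M,N)$. Use $U$ to identify its domain and range, and call this module $W$. Put $H=\bigoplus_{k\ge0}X_{k,k}\ot W$. Define $S$ and $T$ on the first summand by the inclusions
\begin{align*}
E\ot W&=(E\ot N)\oplus(X_{1,1}\ot M)\subset W\oplus(X_{1,1}\ot W),\\
F\ot W&=(F\ot M)\oplus(X_{1,1}\ot N)\subset W\oplus(X_{1,1}\ot W).
\end{align*}
Define $S$ on $E\ot X_{k,k}\ot W=X_{k,k}\ot E\ot W$ to be $1\ot S$, and define $T$ likewise. Then $S(1\ot T)$ and $T(1\ot S)$ both identify $X_{1,1}\ot X_{k,k}\ot W$ with $X_{k+1,k+1}\ot W$. We obtain an isometric representation $\sigma_U$ with defects $(M,N)$ and gate $U$. It is graded if $U$ is a sum of gates of the kind given by \eqref{E:Wj}.

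Every isometric representation with gate $U$ is the direct sum of $\sigma_U$ and a $*$-representation; compare \cite[Section 2]{STV}. Indeed, take the Wold decomposition of the isometry $S(1\ot T)$, whose wandering space is \eqref{E:W}. On the pure part, $S$ and $T$ are forced to act by the formulae above. The other part is also invariant, and there $S$ and $T$ are surjective.

\begin{lem}\label{L:cont}
Let $U$ and $U_r$ be gates whose outputs equal their inputs, these being $(M,N)$ and $(M^r,N^r)$ respectively. Suppose that there are isometric module maps $a_r:M\to M^r$ and $b_r:N\to N^r$ with
\[ \big\|U_r\big(a_r\oplus(1\ot b_r)\big)-\big(b_r\oplus(1\ot a_r)\big)U\big\|\to0. \]
If each $\sigma_{U_r}$ factors through the C*-envelope, then so does $\sigma_U$.
\end{lem}

\begin{proof}
Multiplying by $U_r^*$ on the left and $U^*$ on the right gives the corresponding relation for the adjoints. Let $\Phi_r$ be the isometry between the model spaces which acts on each summand as $1\ot(a_r\oplus(1\ot b_r))$. In the model, $S$, $T$ and their adjoints are built from $U$, $U^*$, and the inclusions and projections of the direct summands in the domain and range of $U$. Hence $\|\sigma_{U_r}(z)\Phi_r-\Phi_r\sigma_U(z)\|\to0$ when $z$ is a generator of $\T(X)$ or the adjoint of one. The same then holds for all $z\in\T(X)$. Take $z$ in the Shilov ideal.
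\end{proof}

Let $M^\infty$ be the module with a copy of $\ell^2$ at each vertex of $P$ and zero elsewhere. Define $N^\infty$ in the same way from $Q$. Let $\U$ be the set of gates whose inputs and outputs are both $(M^\infty,N^\infty)$.

\begin{lem}\label{L:rigidgate}
The set $\U$ contains a rigid gate $U_*$. For every rigid $U\in\U$, the representation $\sigma_U$ factors through the C*-envelope.
\end{lem}

\begin{proof}
For each $v\in P$, choose a tight representation with $p_vM_1\ne0$, shifting the grading if necessary. By passing to a graded reducing subspace, we may take it to be separable. Do the same for each $v\in Q$, with $p_vN_1\ne0$. Let $\tau$ be the infinite multiple of the sum of these finitely many representations. Then $\tau$ is tight, and its defects satisfy $M_1\simeq M\simeq M^\infty$ and $N_1\simeq N\simeq N^\infty$. Its gate provides $U_*$.

Let $U\in\U$ be rigid. Form a graded gate $\tilde U$ as follows. For $j\ge1$, use the gate of $\tau$ with inputs $(M_j,N_j)$. For each $j\le0$, take a copy of $(M^\infty,N^\infty)$ as inputs, and use $U$. Then $\sigma_{\tilde U}$ is tight, so it factors through the C*-envelope. Let $a_r$ be $r^{-1/2}$ times the sum of the inclusions of $M^\infty$ in the degrees $-r,\dots,-1$, and define $b_r$ likewise. With $U_r=\tilde U$, the difference in Lemma~\ref{L:cont} has components only in degrees $-r$ and $0$. Its norm is at most $4r^{-1/2}$, so that lemma applies.
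\end{proof}

\begin{lem}\label{L:dense}
There is a gate $U_1\in\U$ such that, for every $U\in\U$, the gate $U\oplus U_1$ is a norm limit of rigid gates on the same spaces.
\end{lem}

\begin{proof}
We may suppose that $P\cup Q$ is nonempty. If $Ep_w=0$, then $(0,p_wN)$ is a corner of any isometric representation, and it is fillable by Lemma~\ref{L:corner}(4). So $Ep_w\ne0$ for $w\in Q$, and similarly $Fp_w\ne0$ for $w\in P$. Consider the finite dimensional C*-algebras
\[ \B_1=\bC^P\oplus\bigoplus_{w\in Q}B(Ep_w) \qand \B_2=\bC^Q\oplus\bigoplus_{w\in P}B(Fp_w). \]
Each receives a unital homomorphism from $\C$, by restriction and the left action. Let $\G$ be the universal unital C*-algebra generated by unital images of $\B_1$ and $\B_2$ which agree on $\C$.

A unital representation of $\B_1$ is a space $M'\oplus(E\ot N)$, with $M'$ supported on $P$ and $N$ on $Q$. The same holds for $\B_2$ with the colours exchanged. So the unital representations of $\G$ correspond to the gates $U$ whose inputs and outputs are supported on $(P,Q)$. The representation $\pi_U$ acts on the domain of $U$, with $\B_2$ acting through $U$. The corners of $U$ are the subrepresentations with zero outputs.

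Let $\J$ be the intersection of the kernels of those representations of $\G$ which are fillable corners. By taking a direct sum, we see that $\J$ is the kernel of a single fillable corner $\fc$. By Lemma~\ref{L:corner}(4), $\G/\J$ is a quotient of the range of $\iota$, so it is finite dimensional. Thus every representation of $\G/\J$ is a summand of a multiple of $\fc$, and so is a fillable corner. It follows that $U$ is rigid if and only if $\pi_U(\J)$ acts nondegenerately.

We claim that $\J$ is an essential ideal. Its annihilator embeds in $\G/\J$, so it equals $z\G$ for a central projection $z$. Since $U_*$ is rigid, $\pi_{U_*}(z)=0$. The projection $\pi_U(z)$ is a norm continuous function of $U\in\U$. Moreover $\U$ is norm connected, being homeomorphic to a finite product of unitary groups of Hilbert spaces. Hence $\pi_U(z)=0$ for all $U\in\U$. For any separable representation $\pi$ of $\G$, the sum $\pi\oplus\pi_{U_*}$ is equivalent to $\pi_U$ for some $U\in\U$. Therefore $z=0$, as claimed.

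Take a faithful nondegenerate separable representation of $\J$ of infinite multiplicity. It extends to a representation $\pi_1$ of $\G$, which is faithful by the claim, and whose gate is rigid. Both $\B_i$ embed in $\G$, because $\pi_{U_*}$ is faithful on them. So the inputs and outputs of this gate are isomorphic to $(M^\infty,N^\infty)$, and we may regard it as an element $U_1$ of $\U$.

Let $U\in\U$, and put $\rho=\pi_{U\oplus U_1}$. Both $\rho$ and $\pi_1$ are faithful, and their ranges contain no nonzero compact operators. By Voiculescu's theorem \cite[Section II.5]{Dav}, $\rho$ is a pointwise norm limit of representations $\rho_r$ that are unitarily equivalent to $\pi_1$. As $\B_i$ is finite dimensional, there are unitaries $v_{i,r}\to1$ with $\rho_r=\Ad v_{i,r}\circ\rho$ on $\B_i$. Then $v_r=v_{1,r}^*v_{2,r}$ commutes with $\C$, and $\Ad v_{1,r}^*\circ\rho_r$ is the representation of the gate $(U\oplus U_1)v_r^*$. These gates are rigid, and they converge to $U\oplus U_1$.
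\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:graph}]
Let $U\in\U$. Identify $M^\infty\oplus M^\infty$ with $M^\infty$, and $N^\infty\oplus N^\infty$ with $N^\infty$. Then the rigid gates of Lemma~\ref{L:dense} belong to $\U$. By Lemmas~\ref{L:rigidgate} and~\ref{L:cont}, $\sigma_U$ factors through the C*-envelope.

Now let $\sigma$ be a separable isometric representation with defects supported on $P$ and $Q$. Then $\sigma\oplus\sigma_{U_*}$ is the sum of a $*$-representation and some $\sigma_U$ with $U\in\U$. Both summands factor through the C*-envelope, and hence so does $\sigma$. Since $\T(X)$ is separable, this completes the proof.
\end{proof}

\section{Strongly connected graphs}

It remains to compute $P$ and $Q$. The \textit{vertex matrices} $A_1$ and $A_2$ count the blue and red edges, and they commute because $E\ot F\simeq F\ot E$. The graph is \textit{strongly connected} if $A_1+A_2$ is irreducible. Call an edge \textit{thin} if no other edge of its colour has the same source, and no other edge of its colour has the same range.

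\begin{thm}\label{T:sc}
Suppose that the graph is strongly connected.
\begin{enumerate}
\item If $A_1$ or $A_2$ is a permutation matrix, then $\cenv(\T_+(X))=\O_X$.
\item Otherwise, $P$ consists of the vertices from which a red path, possibly of length zero, leads to the range of a blue edge that is not thin. The set $Q$ has the same description with the colours exchanged.
\end{enumerate}
In particular, the relations that define the C*-envelope as a quotient of $\T(X)$ do not depend on $u$.
\end{thm}

Part (1) follows from Example~\ref{Eg:perm}. Part (2) follows from the next two lemmas, in which we assume that neither matrix is a permutation.

We need some consequences of Perron--Frobenius theory; compare \cite{aHLRS}. The positive left and right eigenvectors of $A_1+A_2$ are eigenvectors of each $A_i$, with some eigenvalue $\rho_i$. So $A_i/\rho_i$ is diagonally similar to a stochastic matrix with a strictly positive stationary distribution. Hence every vertex lies on a cycle of each colour, and every edge lies on a cycle of its own colour. As $A_i$ is not a permutation, $\rho_i>1$. We may therefore fix $k$ so that every vertex is the source of at least two paths of length $k$ of each colour.

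\begin{lem}
If every red path from $w$ ends at a vertex that receives only thin blue edges, then $w\notin P$.
\end{lem}

\begin{proof}
Let $R$ be the set of such vertices $w$. A red edge with source in $R$ has its range in $R$. Let $R'$ be the set of sources of the blue edges into $R$. These edges are thin, so $L\mapsto E\ot L$ is an equivalence from the modules supported on $R'$ to the modules supported on $R$.

Suppose that in some tight representation the part $M'$ of $M_j$ supported on $R$ is nonzero, and take $j$ as large as possible. Choose a unitary $x:E\ot L\to M'$ with $L$ supported on $R'$. The module $E\ot F\ot L\simeq F\ot M'$ is supported on $R$. Since every vertex emits a blue edge, $F\ot L$ is supported on $R'$. By \eqref{E:Wj} and the choice of $j$, we have $T(F\ot M')\subset S(E\ot N_j)$. So $S^*T(1\ot x)$ maps $E\ot F\ot L$ into the part of $E\ot N_j$ supported on $R$. By the equivalence above, it equals $1\ot y$ for a map $y:F\ot L\to N_j$. Thus $S(1\ot y)=T(1\ot x)$, contrary to Lemma~\ref{L:rigid}.
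\end{proof}

\begin{lem}
If a red path leads from $w$ to the range $v$ of a blue edge $e$ that is not thin, then $w\in P$.
\end{lem}

\begin{proof}
We construct a representation with a unit vector $a$ at $w$ which is orthogonal to $\ran S$ in every isometric dilation. In a maximal dilation we then have $q_w^E\ne0$, and so $w\in P$ by Theorem~\ref{T:env}. For paths $\mu$ and $\nu$, write $S_\mu$ and $T_\nu$ for the corresponding products of generators.

We first build an infinite staircase. Start with any blue path $\mu_0$ of length $k$. Given $\mu_i$, choose red paths $\nu_i,\nu_i'$ and blue paths $\mu_{i+1}',\mu_{i+1}$, all of length $k$, as follows:
\begin{itemize}
\item $\nu_i$ has the same range as $\mu_i$, and $\nu_i'\ne\nu_i$ has the same source as $\nu_i$;
\item $\mu_{i+1}'$ has the same range as $\nu_i'$, and $\mu_{i+1}\ne\mu_{i+1}'$ has the same source as $\mu_{i+1}'$.
\end{itemize}
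Take symbols $b_i$ and $a_i$ at the sources of $\mu_i$ and $\nu_i$. Form a module with an orthonormal basis consisting of these symbols and their formal images under the initial portions of the chosen paths, subject to the identifications
\begin{equation}\label{E:stair}
S_{\mu_i}b_i=T_{\nu_i}a_i \qand T_{\nu_i'}a_i=S_{\mu_{i+1}'}b_{i+1}.
\end{equation}
Let the edges act along the chosen paths, and as zero otherwise. Each basis vector is reached by at most one edge of each colour, so $S$ and $T$ are partial isometries. All mixed products vanish, so this is a representation.

Consider any isometric representation that contains orthonormal vectors $b_i$ and vectors $a_i$, at these vertices, satisfying \eqref{E:stair}. For a vector $\xi$, put
\[ \alpha_i=\sum_{|\mu|=k}|\ip{S_\mu\xi,a_i}|^2 \qand \beta_i=\sum_{|\nu|=k}|\ip{T_\nu\xi,b_i}|^2. \]
The blue-red paths and the red-blue paths form two orthonormal bases of $X_{k,k}$. So for every vector $\eta$,
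\[ \sum_{|\mu|=|\nu|=k}|\ip{S_\mu T_\nu\xi,\eta}|^2=\sum_{|\mu|=|\nu|=k}|\ip{T_\nu S_\mu\xi,\eta}|^2. \]
Taking for $\eta$ the two vectors in \eqref{E:stair} gives $\beta_i=\alpha_i=\beta_{i+1}$. But $\sum_i\beta_i<\infty$ by Bessel's inequality. Hence $\beta_0=0$ for every $\xi$. That is,
\begin{equation}\label{E:b0}
b_0\perp\ran T_\nu\quad\text{whenever }|\nu|=k.
\end{equation}

Next we add a basis vector $h$ at $v$. There are two cases.

\textit{Case 1.} Another blue edge $e'$ has the same source as $e$. Choose $\mu_0$ so that it leaves this vertex along $e'$, and set $S_eb_0=h$.

\textit{Case 2.} Another blue edge $e'$ has range $v$. Choose $\mu_0$ with source $v$. Add basis vectors $c$ and $c'$ at the sources of $e$ and $e'$, and set
\[ S_ec=(b_0+h)/\sqrt2 \qand S_{e'}c'=(b_0-h)/\sqrt2. \]

Since $w$ lies on a red cycle, there is a red path $\gamma$ from $w$ to $v$ of length at least $k$. In both cases, add a basis vector $a$ at $w$ and its formal images along $\gamma$, ending with $T_\gamma a=h$. Again $S$ and $T$ are partial isometries and all mixed products vanish, so we have a representation.

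Pass to an isometric dilation. Each defining relation preserves norms, so it persists there, and \eqref{E:b0} holds. Let $Y$ be the span of the ranges of the operators $S_gT_\nu$, where $g$ is a blue edge and $|\nu|=k$. By the commutation relations, $Y$ is also spanned by the ranges of the operators $T_\nu S_g$. We claim that $h\perp Y$. In Case 1 this is immediate from $h=S_eb_0$ and \eqref{E:b0}. In Case 2, \eqref{E:b0} shows that $b_0=(S_ec+S_{e'}c')/\sqrt2$ is orthogonal to $Y$. Hence $c$ and $c'$ are orthogonal to $\ran T_\nu$ whenever $|\nu|=k$. So $h=(S_ec-S_{e'}c')/\sqrt2$ is orthogonal to $Y$.

Finally, $\ran T_\gamma S_g\subset Y$ for every blue edge $g$, because $|\gamma|\ge k$. Thus $\ip{a,S_g\xi}=\ip{h,T_\gamma S_g\xi}=0$ for every $\xi$, as required.
\end{proof}

\begin{eg}
Take two vertices $v$ and $w$, with two blue edges from $v$ to $w$, one blue edge from $w$ to $v$, and two red loops at each vertex. Only the blue edge into $v$ is thin. So $P=\{w\}$ and $Q=\{v,w\}$. For any commutation relations, the C*-envelope is the quotient of $\T(X)$ by the single projection $q_v^E$. It lies strictly between $\T(X)$ and $\O_X$.
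\end{eg}

We end with the algebras of \cite{DPY}.

\begin{cor}
Let $u$ be any unitary matrix in $M_m(\bC)\ot M_n(\bC)$.
\begin{enumerate}
\item If $m=1$ or $n=1$, then $\cenv(\T_+(X_u))=\O_{X_u}$.
\item If $m,n\ge2$, then $\cenv(\T_+(X_u))=\T(X_u)$, the universal C*-algebra of two $u$-commuting row isometries. This algebra is not exact, and $\T_+(X_u)$ is not completely isometrically isomorphic to $\A_u$.
\end{enumerate}
\end{cor}

\begin{proof}
When $m,n\ge2$ no edge is thin. So both C*-envelopes are given by Theorems~\ref{T:graph} and~\ref{T:sc}.

Let $m,n\ge2$ and $M=N=\ell^2$. Let $g$ and $h$ be unitaries on $\ell^2$ which generate the full group C*-algebra $\ca(\mathbb F_2)$. Define a gate by
\[ U(e_1\ot\xi)=\frac{f_1\ot\xi+f_2\ot g\xi}{\sqrt2}, \qquad U(e_2\ot\xi)=\frac{f_1\ot h\xi-f_2\ot gh\xi}{\sqrt2}, \]
and by any unitary between the two complements, which are infinite dimensional. In $\sigma_U$, let $R_{ji}$ be the image of $q^Et_{f_j}^*s_{e_i}q^F$, where we omit the vertex. Then $2R_{11}^*R_{21}$ and $2R_{11}^*R_{12}$ act as $g$ and $h$ on $N$, and as zero on its complement. So $\ca(\mathbb F_2)$ is a subalgebra of a quotient of $\T(X_u)$. It is not exact, and exactness passes to quotients and subalgebras \cite{BO}. Hence $\T(X_u)$ is not exact.

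On the other hand, $\cenv(\A_u)=\O_{X_u}$, and the fixed point algebra of the gauge action on this C*-algebra is UHF \cite[Section 3]{DPY}. So it is nuclear \cite[Section 4.5]{BO}. The two operator algebras therefore have non-isomorphic C*-envelopes.
\end{proof}

\end{document}
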